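\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\F}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sh}{\mathfrak{sh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\title{Quantum deformations of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Goncharov deformed multiple polylogarithms to functions of a parameter $\hbar$, and suggested that the periods of every variation of mixed motives can be deformed as well. We construct two such deformations, locally on a base of any dimension.

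The first is modelled on the exponential of the quantum dilogarithm. It is entire and symmetric under $\hbar\leftrightarrow1/\hbar$. It solves a holonomic system of $q$-difference equations over $\Z[q]$, as well as the modular dual system. At rational $\hbar$ it is expressed through exponentials of periods.

The second includes the quantum polylogarithms. It is a period for every rational $\hbar>0$, and for no irrational one. We prove that it satisfies a dual difference equation only in the polylogarithmic case, where the variation is mixed Tate.
\end{abstract}

\section{Introduction}

\subsection{The quantum dilogarithm and quantum polylogarithms}

Write $\sh(p)=e^p-e^{-p}$ and
$$
K^\hbar_{a,b}(p;\omega)=\frac{e^{-ip\omega}}{\sh^a(\pi p)\,\sh^b(\pi\hbar p)}.
$$
The quantum dilogarithm is the integral of $K^\hbar_{1,1}\,dp/p$ over $\R+i0$. The exponential of its negative is Faddeev's function $\Phi_\hbar$. Goncharov \cite{G} included the quantum dilogarithm in the family of \emph{quantum polylogarithms}
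\begin{equation}\label{qpl}
\F^\hbar_{\bf a,b,n}(\omega)=i^{|{\bf n}|-m}\int_{(\R+i0)^m}\prod_{k=1}^m K^\hbar_{a_k,b_k}(p_k;\omega_k)\frac{dp_k}{(p_1+\dots+p_k)^{n_k}} .
\end{equation}
Throughout the paper $\omega=(\omega_1,\dots,\omega_m)$, $\partial_k=\partial/\partial\omega_k$, and
$$
z_k=e^{\omega_k},\qquad w_k=e^{\omega_k/\hbar},\qquad q=e^{i\pi\hbar},\qquad q^\vee=e^{i\pi/\hbar}.
$$
We denote by $\sigma_k$ and $\tau_k$ the shifts of $\omega_k$ by $2\pi i\hbar$ and by $2\pi i$. The operator $\Delta^{(k)}_c$ is the shift of $\omega_k$ by $c$ minus the shift by $-c$.

For ${\bf a}={\bf b}={\bf 1}=(1,\dots,1)$ the function (\ref{qpl}) has the following features.
\begin{itemize}
\item Its expansion at $\hbar=0$ consists of polylogarithms.
\item It is symmetric under $(\hbar,\omega)\mapsto(1/\hbar,\omega/\hbar)$, up to a power of $\hbar$.
\item The operator $\prod_k\Delta^{(k)}_{i\pi\hbar}$ takes it to a multiple polylogarithm in $z$, and the operator $\prod_k\Delta^{(k)}_{i\pi}$ takes it to one in $w$.
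\item At rational $\hbar$ it is a period.
\end{itemize}
Multiple polylogarithms are periods of mixed Tate motives. The main proposal of \cite{G} is that the periods of \emph{all} variations of mixed motives have quantum deformations. No formal definition is given there. Theorems \ref{A} and \ref{B} prove two precise forms of the proposal, and Theorem \ref{C} explains why there are two.

\subsection{Periods}\label{per}

Let $S$ be a smooth affine variety of dimension $m$ over $\overline\Q$ or $\C$. Take a smooth affine morphism $X\to S$ of relative dimension $d$, a relative simple normal crossing divisor $Y\subset X$, a relative $d$-form $\eta$, and a continuous family of classes $\gamma_t\in H_d(X_t,Y_t;\Q)$. A \emph{period} is a $\C$-linear combination of germs of functions
$$
t\longmapsto\int_{\gamma_t}\eta .
$$
The periods of any variation of mixed motives have this form over a dense open subset of the base; see \cite{KZ} and \cite[Chapters 11 and 13]{HM}, applied to the generic fibre. Absolutely convergent integrals of semi-algebraic functions with parameters are also periods at generic values of the parameters, by the usual resolution of singularities \cite[Chapter 12]{HM}. We speak of a \emph{period in $z$} when $z_1,\dots,z_m$ are \'etale coordinates on $S$.

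We use one classical fact about periods, which combines the existence of the Gauss--Manin connection with the monodromy theorem \cite{D,Ka}.
\begin{itemize}
\item[(P)] A period in $z$ satisfies linear differential equations over $\C(z)$ in each variable. It continues along every path avoiding some algebraic hypersurface, and its branches span a finite-dimensional space. On a generic line parallel to a coordinate axis its local monodromies are quasi-unipotent.
\end{itemize}

\subsection{Modular quantum periods}

Let $f$ be a period over $\overline\Q$, defined near a $\overline\Q$-point of $S$. Choose \'etale coordinates $t_1,\dots,t_m$ vanishing at this point, and multiply them by a sufficiently large integer.

\begin{theorem}\label{A}
Put $t_k=z_k/(1+z_k)$. There is a holomorphic function $\cZ^\hbar(\omega)$ of $\hbar\in\C-(-\infty,0]$ and $\omega\in\C^m$ with the following properties.
\begin{enumerate}
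\item \emph{Classical limit.} As $\hbar\to+0$, locally uniformly in a complex neighbourhood of $\R^m$,
$$
\cZ^\hbar\sim f+\hbar f_1+\hbar^2f_2+\dots,
$$
and every $f_j$ is a period.
\item \emph{Modular symmetry.} For some integer $n$ one has $\cZ^\hbar(\omega)=\hbar^n\cZ^{1/\hbar}(\omega/\hbar)$.
\item \emph{Holonomic difference equations.} Choose any $m+1$ of the $2m$ operators $z_k,\sigma_k$. There is a polynomial in them with coefficients in $\Z[q]$, non-zero at every value of $q$, which annihilates $\cZ^\hbar$ for all $\hbar$. So does the same polynomial in $w_k,\tau_k,q^\vee$.
\item \emph{Rational $\hbar$.} If $\hbar\in\Q_{>0}$, then near a generic point $\cZ^\hbar$ is a finite sum $\sum_jR_je^{U_j}$. Here the $U_j$ are periods in $z$, and the $R_j$ are polynomials in $\omega$ whose coefficients are algebraic functions of $z$.
\end{enumerate}
\end{theorem}

Property 3 implies that $\cZ^\hbar$ generates a holonomic module, in the sense of \cite{Sa}, over each of the two dual quantum tori. Property 4 is the behaviour of $\Phi_\hbar$ at rational $\hbar$.

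The construction is explicit. We write every period as a combination of Mellin--Barnes integrals of products of Gamma functions over rational \emph{linear} subspaces. We then replace $\Gamma$ by a function $\Gamma_\hbar$ built from the double sine. A linear subspace is preserved by the rescaling which exchanges $\hbar$ and $1/\hbar$, and this gives the modular symmetry.

\medskip\noindent\emph{Example.} The pencil of cubics $1+z(y_1+y_2+1/y_1y_2)=0$ gives the period
$$
\int_{\R_{>0}^2}\frac{dy_1dy_2/y_1y_2}{1+z(y_1+y_2+1/y_1y_2)}=\frac1{2\pi i}\int_{\re s=1/6}(-3s)\,\Gamma(-3s)\Gamma(s)^3e^{-3s\omega}ds .
$$
Its deformation is the integral of $(-3s)\Gamma_\hbar(-3s)\Gamma_\hbar(s)^3e^{-3s\omega}ds/2\pi i$.

\subsection{Additive quantum periods}

The second deformation extends (\ref{qpl}) itself. Here $\hbar>0$. A \emph{density} is a measurable function $\mu$ on $\R^m$ which vanishes outside $[0,\infty)^m$ and satisfies $\int|\mu(x)|e^{-\delta|x|}dx<\infty$ for all $\delta>0$. We identify densities which agree almost everywhere. A density is \emph{motivic} if $\mu(x)=\int_{\R^n}g(y,e^{x_1},\dots,e^{x_m})dy$, where $g$ is a complex-valued semi-algebraic function and $\int|g|dy$ is a density.

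\begin{definition}
For ${\bf a},{\bf b}\in\Z_{\ge0}^m$ with all $a_k+b_k\geq1$, the additive quantum periods of $\mu$ are
\begin{equation}\label{add}
\F^\hbar_{\bf a,b}(\omega)=i^{-m}\int_{(\R+i0)^m}\widehat\mu(p)\prod_{k=1}^mK^\hbar_{a_k,b_k}(p_k;\omega_k)dp_k,\qquad \widehat\mu(p)=\int\mu(x)e^{i\pa px}dx .
\end{equation}
We put $\F^\hbar=\F^\hbar_{\bf 1,1}$. The function $\F_{\bf 1,0}$ does not depend on $\hbar$.
\end{definition}

For instance, let $\mu=\prod_k(x_k-x_{k+1})^{n_k-1}/(n_k-1)!$ on the cone $x_1\ge\dots\ge x_m\ge x_{m+1}=0$, where $n_k\geq 1$. Then $\widehat\mu=i^{|{\bf n}|}\prod_k(p_1+\dots+p_k)^{-n_k}$, and (\ref{add}) becomes (\ref{qpl}).

By inclusion and exclusion, any period is a sum of periods $f_I$, $I\subset\{1,\dots,m\}$, where $f_I$ depends only on the $t_k$ with $k\in I$ and vanishes when one of them does. So it is enough to deform periods which vanish on the coordinate hyperplanes.

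\begin{theorem}\label{B}
Let $f$ and $t_k$ be as before Theorem \ref{A}, with $f$ vanishing on $t_1\cdots t_m=0$. Put $z_k=4t_k/(1-t_k)^2$. Then $f=\F_{\bf 1,0}$ for a unique density, which is motivic.

For any motivic density $\mu\neq0$, with $f=\F_{\bf 1,0}$, the following hold.
\begin{enumerate}
\item \emph{Difference relations.} Whenever the right hand sides are defined,
$$
\Delta^{(k)}_{i\pi}\F^\hbar_{\bf a,b}=\F^\hbar_{{\bf a}-{\bf 1}_k,{\bf b}},\qquad \Delta^{(k)}_{i\pi\hbar}\F^\hbar_{\bf a,b}=\F^\hbar_{{\bf a},{\bf b}-{\bf 1}_k},
$$
where ${\bf 1}_k$ is the $k$-th basis vector. The function $\F^\hbar$ is the only solution of $\prod_k\Delta^{(k)}_{i\pi\hbar}F=f$ which is holomorphic on the tube $|\im\omega_k|\le\pi\hbar$ and is $O(|z_1\cdots z_m|^\delta)$ there for all small $\delta>0$.
\item \emph{Classical limit.} As $\hbar\to0$, for real $\omega$,
$$
\widetilde\F^\hbar:=(2\pi i\hbar)^m\partial_1\cdots\partial_m\F^\hbar\ \sim\ \prod_{k=1}^m\frac{\pi\hbar\partial_k}{\sin\pi\hbar\partial_k}\,f=f+O(\hbar^2).
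$$
\item \emph{Rational $\hbar$.} If $\hbar\in\Q$, every $\F^\hbar_{\bf a,b}$ is a period in $z$.
\item \emph{Irrational $\hbar$.} If $\hbar\notin\Q$, neither $\F^\hbar$ nor $\widetilde\F^\hbar$ satisfies a non-zero homogeneous linear differential equation in $\omega_1$ whose coefficients are exponential polynomials in $\omega$. In particular they are not periods in $z$ or in $w$.
\end{enumerate}
\end{theorem}

\subsection{What singles out quantum polylogarithms}

One feature of (\ref{qpl}) is missing from Theorem \ref{B}: we do not claim that $\prod_k\Delta^{(k)}_{i\pi}\F^\hbar=\F^\hbar_{\bf 0,1}$ is a period in $w$. In general no equation of this kind holds.

\begin{theorem}\label{C}
Let $\hbar>0$ be irrational, and let $\mu$ be a density for which $f=\F_{\bf 1,0}$ is a period in $z$. The following conditions are equivalent.
\begin{itemize}
\item[a)] In the region $\re\omega_1,\dots,\re\omega_m<0$, some finite sum $\sum_{j\in\Z^m}c_j(w)\F^\hbar(\omega+2\pi ij)$, with polynomials $c_j$ not all zero, is a period in $w$.
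\item[b)] The function $\F^\hbar_{\bf 0,1}$ is a period in $w$.
\item[c)] There are finitely many hyperplanes $\pa kx=c$, with $k\in\Z^m$ and $c\in\R$, such that $\mu$ is a polynomial on each component of their complement.
\end{itemize}
If they hold, then $f$ is a period of an arrangement of translated subtori, and so of a variation of mixed Tate motives.
\end{theorem}

Thus the two difference equations characterise quantum polylogarithms, provided that the cone $x_1\ge\dots\ge x_m\ge0$ may be replaced by any polyhedron with rational slopes. Beyond mixed Tate motives the additive deformation keeps the periods at rational $\hbar$ and loses the dual equation. The modular deformation keeps both systems of equations and acquires exponentials at rational $\hbar$.

\subsection{Earlier work}

Deformations of multiple $L$-values and multiple zeta values by integrals close to (\ref{qpl}) were introduced by Kato and Takeyama \cite{KT,T}. The modular deformation of the Gauss function is due to Ruijsenaars \cite{R2}, and limits of such integrals are studied in \cite{Ra}. Integrals of products of double sines, with their two systems of difference equations, are familiar as partition functions \cite{DGG}. Garoufalidis and Wheeler proved modularity of the $q$-hypergeometric equation \cite{GW1}. They also found $q$-holonomic deformations of the Picard--Fuchs equations of hypergeometric motives and of pencils of toric hypersurfaces \cite{GW2}. Certain Feynman periods are $q$-deformed in \cite{FLW}. These constructions start from particular families. We know of none which applies to an arbitrary variation.

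Several tools are borrowed. Lemma \ref{cube} is a version, with rational integrands, of Ayoub's presentation of periods by integrals over cubes \cite{Ay}. The passage from Euler to Mellin--Barnes integrals is standard \cite{Be,BFP}. The counting in Section \ref{s:hol} follows Wilf and Zeilberger \cite{WZ}. The use of quasi-periodicity at rational $\hbar$ comes from Garoufalidis and Kashaev \cite{GK}. Theorem \ref{C} is close in spirit to the results on pairs of incompatible equations in \cite{SS}.

\section{A positive integral presentation for periods}

\begin{lemma}\label{cube}
Let $f$ be a period over $\overline\Q$, and let $t_k$ be \'etale coordinates centred at a $\overline\Q$-point where $f$ is defined. After multiplying the $t_k$ by a large integer,
\begin{equation}\label{cubeq}
f(t)=\int_{[0,1]^n}\frac{P(x,t)}{D(x,t)}\,dx,\qquad P\in\C[x,t],\quad D\in\Z[x,t].
\end{equation}
The polynomial $D$ has no zeros with $x\in[0,1]^n$, $|t_k|\le1$, and is positive there for real $t$.
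\end{lemma}

\begin{proof}
Such integrals form a vector space, since we can add dummy variables. So let $f=\int_{\gamma_t}\eta$. The data are defined over a number field. Shrinking $S$ and regarding $X$ as a scheme over $\Q$, we may assume that $X$ is smooth and affine over ${\mathbb A}^m_\Q$, with coordinates $t$. Let $Y_1,\dots,Y_r$ be the components of $Y$.

Replace $X$ by the bundle of frames of its relative tangent bundle and of the line bundles ${\cal O}(Y_i)$. This is a torsor under ${\rm GL}_d\times{\mathbb G}_m^r$. Replace $\eta$ by its product with the invariant volume form of the group, and $\gamma_t$ by the bundle over it with fibre ${\rm U}(d)\times{\rm U}(1)^r$. This multiplies $f$ by a non-zero constant. The new $X$ is affine. Its relative tangent bundle is an extension of trivial bundles, hence trivial, and each $Y_i$ is given by one equation $y_i=0$.

Embed $X$ in ${\mathbb A}^n\times{\mathbb A}^m$, with $y_1,\dots,y_r$ among the coordinates $y$ of ${\mathbb A}^n$. The conormal bundle is stably trivial. It becomes trivial after we add some coordinates which vanish on $X$. Choose $g_1,\dots,g_c\in\Q[y,t]$ in the ideal of $X$ which give a basis of it. Near $X$ they are transversal equations of $X$, and $\eta\wedge dg_1\wedge\dots\wedge dg_c=h\,dy$ along the fibres of $X$, for a polynomial $h$.

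Since $Y$ has normal crossings, $X_t$ is transversal to all intersections of the hyperplanes $y_i=0$, $i\le r$. Leray's residue formula \cite{L} therefore gives
$$
(2\pi i)^cf(t)=\pm\int_{\Gamma}\frac{h\,dy}{g_1\cdots g_c}.
$$
Here $\Gamma$ is the iterated tube over $\gamma_t$. It is a compact $n$-chain in $\{g_1\cdots g_c\ne0\}\subset\C^n$ with boundary on those hyperplanes. The tube for $t=0$ serves for all small $t$.

Cut $\C^n=\R^{2n}$ into the cubes of the lattice $\frac1M\Z^{2n}$. For large $M$ the cubes meeting $\Gamma$ avoid $g_1\cdots g_c=0$, and the hyperplanes meet their union in a subcomplex. Hence $\Gamma$ may be replaced by a cellular chain. Parametrise each of its cells affinely by $[0,1]^n$ and add the integrands. We get (\ref{cubeq}) with a denominator in $\Q(i)[x,t]$ which does not vanish on $[0,1]^n\times\{0\}$. It remains to multiply the numerator and the denominator by the conjugate of the denominator, to rescale $t$, and to clear fractions.
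\end{proof}

\begin{definition}
Let $A_1,\dots,A_N\in\Z^n$ and $B_1,\dots,B_N\in\Z^m$, with $0$ in the interior of the convex hull of the $A_l$. The associated basic period is
$$
\Pi(\omega)=\int_{\R^n}\frac{dx}{1+\sum_{l=1}^Ne^{\pa{A_l}x+\pa{B_l}\omega}},\qquad\omega\in\R^m .
$$
\end{definition}

\begin{proposition}\label{basic}
In the coordinates $t_k=z_k/(1+z_k)$, the function (\ref{cubeq}) is a linear combination of basic periods, all with the same $n$.
\end{proposition}

\begin{proof}
The coefficients of $D$ in the Bernstein basis of degree $d$ in each variable differ by $O(1/d)$ from values of $D$ on $[0,1]^{n+m}$. So they are positive for large $d$. With $x_i=y_i/(1+y_i)$, this says that
$$
D\cdot\prod_i(1+y_i)^d\prod_k(1+z_k)^d
$$
is a polynomial in $y,z$ in which every monomial with exponents in $[0,d]^{n+m}$ has a positive integer coefficient. Write it as a sum of monomials, with repetitions.

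The corresponding numerator, for the measure $\prod dy_i/y_i$ on $\R_{>0}^n$, is
$$
P\cdot\prod_iy_i(1+y_i)^{d-2}\prod_k(1+z_k)^d .
$$
For large $d$ this is a polynomial with exponents in $[1,d-1]^n\times[0,d]^m$. Each of its monomials occurs in the denominator and has an interior $y$-exponent. Dividing the denominator by this monomial, we get a basic period.
\end{proof}

Fix a basic period. For $s=(s_0,\dots,s_N)$ put $As=\sum_{l\ge1}s_lA_l$ and $Bs=\sum_{l\ge1}s_lB_l$, and let
$$
V=\{s\in\R^{N+1}:\ s_0+\dots+s_N=0,\ As=0\},\qquad\Lambda=V\cap\Z^{N+1},\qquad v=\dim V=N-n.
$$
Normalise the volume form $ds$ on $V$ by $ds_1\cdots ds_N=ds\cdot d(As)$. By the assumption on the $A_l$, there are arbitrarily small $\ep\in V$ with $\ep_1,\dots,\ep_N>0$.

\begin{lemma}\label{MB}
For such an $\ep$ with $|\ep_0|<1$,
\begin{equation}\label{mb}
\Pi(\omega)=\frac1{(2\pi i)^v}\int_{\ep+iV}s_0\prod_{l=0}^N\Gamma(s_l)\,e^{-\pa{Bs}\omega}ds .
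\end{equation}
If the integrand is multiplied by a polynomial in $s$, the integral is again a period.
\end{lemma}

\begin{proof}
For $\re s_l=\ep_l$ and $s_0=-s_1-\dots-s_N$, Dirichlet's integral reads
$$
\int_{\R^N}\frac{e^{s_1\xi_1+\dots+s_N\xi_N}}{1+\sum e^{\xi_l}}\,d\xi=s_0\prod_{l=0}^N\Gamma(s_l).
$$
This is the Fourier transform of the Schwartz function $e^{\sum\ep_l\xi_l}/(1+\sum e^{\xi_l})$. Integrate that function over the affine subspace $\xi_l=\pa{A_l}x+\pa{B_l}\omega$, on which $\sum\ep_l\xi_l=\pa{B\ep}\omega$. By Fourier inversion the result is an integral of the transform over the annihilator $As=0$. This is (\ref{mb}).

A polynomial factor amounts to applying a differential operator in $\xi$ to $1/(1+\sum e^{\xi_l})$ before integrating. This gives an absolutely convergent integral of a rational form over $\R^n_{>0}$.
\end{proof}

\section{Properties of modular quantum periods}

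We deform each basic period $\Pi$ to a function $\Pi^\hbar$, and define $\cZ^\hbar$ as the linear combination given by Proposition \ref{basic}.

\subsection{Analytic continuation and modular symmetry}\label{s:def}

Put $\kappa=\sqrt\hbar$, with $\re\kappa>0$, and $Q=\kappa+\kappa^{-1}$. We need the following properties of the double sine function $S(x)=S_\kappa(x)=S_{1/\kappa}(x)$. They can be found, in various normalisations, in \cite{R1}, \cite[Appendix A]{KLS} and \cite{Ra}.

It is meromorphic in $(\kappa,x)$, and real for real arguments. Its poles are $-j\kappa-j'\kappa^{-1}$ and its zeros are $Q+j\kappa+j'\kappa^{-1}$, where $j,j'\ge0$, counted with multiplicity. One has
$$
S(x+\kappa)=2\sin(\pi\kappa x)S(x),\qquad S(\kappa)=\kappa .
$$
If $x\to\infty$ with $\pm\arg x$ in a compact subinterval of $(|\arg\kappa|,\pi-|\arg\kappa|)$, then, locally uniformly in $\kappa$,
\begin{equation}\label{as}
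S(x)=\exp\Bigl(\mp\frac{i\pi}2\Bigl(x^2-Qx+\frac{Q^2+1}6\Bigr)\Bigr)(1+o(1)).
\end{equation}
Set $\widetilde S(x)=e^{i\pi x^2/2}S(x)$ and
$$
\Gamma_\hbar(s)=\sqrt{2\pi}\,(2\pi\hbar)^{1/2-s}\,\widetilde S(\kappa s).
$$
Then
\begin{equation}\label{sh}
\Gamma_\hbar(s+1)=\frac{ie^{i\pi\hbar/2}}{2\pi\hbar}\,(1-e^{2\pi i\hbar s})\,\Gamma_\hbar(s).
\end{equation}

\begin{definition}
Let $|\arg\kappa|<\varphi<\pi/2$, and let $\ep$ be small, as in Lemma \ref{MB}. Put
\begin{equation}\label{qp}
\Pi^\hbar(\omega)=\frac1{(2\pi i)^v}\int_{\kappa^{-1}(\ep+e^{i\varphi}V)}s_0\prod_{l=0}^N\Gamma_\hbar(s_l)\,e^{-\pa{Bs}\omega}ds .
\end{equation}
\end{definition}

Since $\sum s_l=0$, the substitution $x=\kappa s$ gives
\begin{equation}\label{sym}
\Pi^\hbar(\omega)=\frac{(2\pi)^{N+1}\kappa^n}{(2\pi i)^v}\int_{\ep+e^{i\varphi}V}x_0\prod_{l=0}^N\widetilde S(x_l)\,e^{-\pa{Bx}\omega/\kappa}dx .
\end{equation}
For $l\ge1$, the line swept by $x_l$ passes to the right of all poles of $S$. The line swept by $x_0$ passes to the right of all poles but the one at $0$, which the factor $x_0$ removes.

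Write $x=\ep+e^{i\varphi}y$. By (\ref{as}), $\widetilde S(x_l)$ has the order of $e^{i\pi Qx_l/2}$ as $y_l\to+\infty$, and of $e^{i\pi x_l^2-i\pi Qx_l/2}$ as $y_l\to-\infty$. Since $\sum y_l=0$, we have $\sum_{y_l<0}y_l^2\ge c|y|^2$ with $c>0$. So the integrand is
\begin{equation}\label{gauss}
O\bigl(\exp(-c\pi\sin(2\varphi)|y|^2+C|y|)\bigr),
\end{equation}
locally uniformly in all parameters. By Cauchy's theorem the integral does not depend on $\varphi$ or $\ep$. It is therefore holomorphic for $\hbar\notin(-\infty,0]$ and $\omega\in\C^m$.

The integral in (\ref{sym}) is unchanged by $(\kappa,\omega)\mapsto(1/\kappa,\omega/\hbar)$. This proves part 2 of Theorem~\ref{A}.

\subsection{The classical limit}

\begin{lemma}\label{gam}
There are polynomials $r_0=1,r_1,r_2,\dots$ and a constant $C$ such that, for every $M\geq 1$,
$$
\frac{\Gamma_\hbar(s)}{\Gamma(s)}=\sum_{j<M}\hbar^jr_j(s)+O\bigl(\hbar^M(1+|s|)^{C_M}e^{C\hbar|s|}\bigr),\qquad|\re s|\le1,\quad0<\hbar<\tfrac14 .
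$$
\end{lemma}

\begin{proof}
The function $e^{-i\pi\hbar s^2/2}\Gamma_\hbar(s)/\Gamma(s)$ has no zeros or poles in $|\re s|<1/\hbar$. It is real on the real axis and equals $1$ at $s=1$. Let $\rho$ be its logarithm, with $\rho(1)=0$. Then
$$
\rho(s+1)-\rho(s)=L(\pi\hbar s),\qquad L(u)=\log\frac{\sin u}u .
$$
In particular $\rho(0)=0$. By (\ref{as}) and Stirling's formula, $\rho$ grows polynomially in vertical strips. Integrating $\rho(s+u)\pi^2/\sin^2\pi u$ over the boundary of $|\re u|\le1/2$, we get
\begin{equation}\label{nor}
\rho'(s)=\frac\pi2\int_\R L\bigl(\pi\hbar(s-\tfrac12+iy)\bigr)\frac{dy}{\cosh^2\pi y}.
\end{equation}
The function $L$ is even, so $\rho(s)+\rho(1-s)$ is constant and $\rho(1/2)=0$. On the line $\re s=1/2$ the derivative $\rho'$ is real, so $\rho$ is imaginary there.

In the strip $|\re u|\le\pi/2$ the function $L$ differs by $O(|u|^M)$ from its Taylor polynomial of degree $M-1$, for every $M\ge1$. For $M=1$, formula (\ref{nor}) gives $\rho'=O(\hbar(1+|s|))$. Integrating horizontally from $\re s=1/2$, we see that $E=\rho+i\pi\hbar s^2/2$ satisfies
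$$
\re E\le C\hbar(1+|s|),\qquad E=O(\hbar(1+|s|)^2).
$$
For general $M$, formula (\ref{nor}) shows that $E$ is a polynomial in $\hbar$ and $s$ up to $O(\hbar^M(1+|s|)^{M+1})$. Now apply the inequality $|e^E-\sum_{j<M}E^j/j!|\le|E|^M\max(1,e^{\re E})$.
\end{proof}

Let $\hbar>0$ and $\omega\in\R^m$. For small $\ep$, formula (\ref{as}) gives $x_0\prod\widetilde S(x_l)=O(e^{-c|y|})$ uniformly for $\pi/4\le\varphi\le\pi/2$. The remaining factor in (\ref{sym}) is $O(e^{C|y|\cos\varphi})$. So by dominated convergence we may take $\varphi=\pi/2$.

For $\hbar<1/4$ we can then move the contour of (\ref{qp}) to the fixed contour of (\ref{mb}). On it the product of Gamma functions decays exponentially, at a rate independent of $\hbar$. By Lemma \ref{gam}, for small $\hbar$ the integral converges in a fixed tube around $\R^m$, represents $\Pi^\hbar$ there, and can be expanded in $\hbar$ term by term. By Lemma \ref{MB} the leading coefficient is $\Pi$ and all coefficients are periods. This proves part 1 of Theorem \ref{A}.

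\subsection{Difference relations}\label{s:hol}

Shifting the contour of (\ref{qp}) by a vector of $\Lambda$ crosses poles. We avoid them with an auxiliary parameter. Let $\hbar>0$, ${\cal C}=\ep+e^{i\pi/4}V$, and
$$
J(\beta,\xi)=\int_{\cal C}(s_0+\beta)\prod_{l=0}^N\Gamma_\hbar(s_l+\beta)\,e^{-\pa s\xi}ds,\qquad\xi\in V_\C^*.
$$
The estimate (\ref{gauss}) still holds. So $J$ is holomorphic for all $\xi$ and for $\beta$ in a neighbourhood of $[0,\infty)$. One has $J(0,B^*\omega)=(2\pi i)^v\Pi^\hbar(\omega)$, where $B^*$ is the transpose of $B|_V$.

Let the chosen operators be $\sigma_k$ for $k\in I$ and $z_k$ for $k\in I'$, with $|I|+|I'|=m+1$. Let $\Lambda'$ be the lattice of those $\lambda\in\Lambda$ for which $(B\lambda)_k=0$ for all $k\notin I'$. Its rank is at least $v-m+|I'|$. Hence $\Z^I\times\Lambda'$ has rank at least $v+1$.

Put $c=e^{2\pi i\hbar\beta}$ and $u_l=e^{2\pi i\hbar s_l}$. The $u_l$ are characters of a torus of dimension $v$. Let $(u;q^2)_j$, $j\in\Z$, be defined by $(u;q^2)_0=1$ and $(u;q^2)_{j+1}=(1-q^{2j}u)(u;q^2)_j$. By (\ref{sh}) and $\sum\lambda_l=0$, the shift $s\mapsto s+\lambda$ multiplies $\prod\Gamma_\hbar(s_l+\beta)$ by $\prod(cu_l;q^2)_{\lambda_l}$. For $(j,\lambda)\in\Z^I\times\Lambda'$ consider
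$$
T_{j,\lambda}=e^{-2\pi i\hbar\pa{Bs}j}\,(s_0+\beta+\lambda_0)\prod_l(cu_l;q^2)_{\lambda_l}.
$$
The first factor is a monomial in the $u_l$.

Regard $q$, $c$ and $s_0+\beta$ as indeterminates, and let all coordinates of $j,\lambda$ be at most $d$ in absolute value. The $T_{j,\lambda}$ have the common denominator $\prod_l\prod_{i=1}^d(1-q^{-2i}cu_l)$. Their numerators are affine in $s_0+\beta$, and are Laurent polynomials of degree $O(d)$ on the torus. So they span a space of dimension $O(d^v)$ over $\Q(q,c)$. Their number grows at least like $d^{v+1}$. For large $d$ we therefore get a non-trivial relation
$$
\sum e_{j,\lambda}T_{j,\lambda}=0,\qquad e_{j,\lambda}\in\Z[q,c].
$$

Multiply it by $\prod\Gamma_\hbar(s_l+\beta)e^{-\pa s{\nu+B^*\omega}}$, where $\nu\in V_\C^*$, and integrate over $\cal C$. If $\beta>d+1$, no poles separate ${\cal C}+\lambda$ from $\cal C$, and we obtain
\begin{equation}\label{fam}
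\sum_{j,\lambda}e_{j,\lambda}(q,c)\,q^{2\pa{B\lambda}j}\,e^{\pa\lambda\nu}\,z^{B\lambda}\sigma^j\ J(\beta,\nu+B^*\omega)=0 .
\end{equation}
Only one value of $\beta$ occurs here. So (\ref{fam}) holds near $\beta=0$ too, by analytic continuation.

Let $\nu_1,\dots,\nu_v$ be the values of $\nu$ on a basis of $\Lambda$. After multiplication by a monomial, the operator in (\ref{fam}) is a polynomial in
$$
c-1,\quad e^{\nu_1}-1,\quad\dots,\quad e^{\nu_v}-1 .
$$
Its coefficients are polynomials over $\Z[q]$ in the chosen operators. It is non-zero, because different pairs $(j,\lambda)$ give different monomials $e^{\pa\lambda\nu}\sigma^j$. The displayed functions are local coordinates at $(\beta,\nu)=0$. Expanding (\ref{fam}) in them, we see that any non-zero coefficient of lowest total degree annihilates $J(0,B^*\omega)$. This operator depends on $\hbar$ only through $q$. It kills $\Pi^\hbar$ for $\hbar>0$, hence for all $\hbar$.

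The polynomials over $\Q(q)$ in the chosen operators form a Noetherian domain. So the operators found for finitely many basic periods have a non-zero common left multiple. Normalise it to have coprime coefficients in $\Z[q]$. It is then non-zero at every $q$, and by continuity it kills $\cZ^\hbar$ for every $\hbar$. The dual equation follows from the modular symmetry. This proves part 3 of Theorem \ref{A}.

\medskip\noindent\emph{Remark.} Order the monomials in $z,\sigma$ compatibly with the degree. A monomial divisible by none of the leading monomials of our operators has at most $m$ exponents above a fixed bound. So the operators of degree at most $d$, applied to $\cZ^\hbar$, span a space of dimension $O(d^m)$. This is the usual definition of holonomicity.

\subsection{The value at rational $\hbar$}

Let $\hbar=r/p$ in lowest terms. We first evaluate $J$ at generic parameters, with $\beta$ near the positive axis. There we may take $\ep=0$. Put
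$$
\Psi=\prod_l\Gamma_\hbar(s_l+\beta)\,e^{-\pa s\xi},\qquad[g]=\int_{\cal C}g\,\Psi\,ds,\qquad\text{so that}\quad J=[s_0+\beta].
$$
Let $\xi_1,\dots,\xi_v$ be the values of $\xi$ on a basis of $\Lambda$. Let $\K$ be the field of algebraic functions of $e^{2\pi i\beta/p},e^{\xi_1},\dots,e^{\xi_v}$. Only finitely many of its elements will be used, and we fix their branches near a generic point. Put
$$
\LL=\K+\K\beta+\K\xi_1+\dots+\K\xi_v,\qquad R=\K[e^{\pm2\pi is_0/p},\dots,e^{\pm2\pi is_N/p}].
$$
Thus $R$ is the coordinate ring of the torus $V_\C/p\Lambda$ over $\K$. It contains $W_l=1-e^{2\pi ir(s_l+\beta)}$. We write $\chi_l=W_l^{-1}dW_l/ds_l$.

\medskip\noindent\emph{Step 1: quasi-periodicity.} By (\ref{sh}), $\Gamma_\hbar(s+p)/\Gamma_\hbar(s)$ is a constant multiple of $1-e^{2\pi irs}$. This has two consequences.

First, let $\psi_l=(\Gamma_\hbar'/\Gamma_\hbar)(s_l+\beta)$. Then $\psi_l-(s_l+\beta)\chi_l/p$ is $p$-periodic in $s_l$. Its poles are simple and lie among the zeros of $W_l$, and by (\ref{as}) it grows at most polynomially as $\im s_l\to\pm\infty$. Hence
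\begin{equation}\label{psi}
\psi_l\in(s_l+\beta)\chi_l/p+W_l^{-1}R .
\end{equation}
Second, write $\lambda\in\Lambda$ as the difference $\lambda^+-\lambda^-$ of its positive and negative parts. The substitution $s\mapsto s-p\lambda$ gives
$$
[g(s)W^{\lambda^+}]=e^{p\pa\lambda\xi}[g(s-p\lambda)W^{\lambda^-}]
$$
for every polynomial $g$ in $s$ with coefficients in $R$. No poles are crossed, since the shifts of the arguments of $\Gamma_\hbar$ stay non-negative between $p\lambda^+$ and $p\lambda^-$. Put $E_\lambda=W^{\lambda^+}-e^{p\pa\lambda\xi}W^{\lambda^-}$. For $g\in R$ and a linear form $\ell$ on $V$ we get
\begin{equation}\label{rel}
[gE_\lambda]=0,\qquad[\ell gE_\lambda]=-p\,\ell(\lambda)e^{p\pa\lambda\xi}[gW^{\lambda^-}].
\end{equation}
Let ${\cal I}\subset R$ be the ideal generated by all $E_\lambda$. Then $[{\cal I}]=0$ and $[\ell\,{\cal I}^2]=0$.

\medskip\noindent\emph{Step 2: the zeros of $\cal I$.} We claim that no $W_l$ vanishes at a zero of $\cal I$. Suppose that the set $\Sigma$ of indices with $W_l=0$ is non-empty. The equations $E_\lambda=0$ show that the projection of $V$ to $\R^\Sigma$ contains no non-zero vector with non-negative coordinates. By convex duality there are positive integers $n_l$ with $\sum_{l\in\Sigma}n_ls_l=0$ on $V$. Then $e^{2\pi ir\beta\sum n_l}=1$, which is false in $\K$.

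So ${\rm Spec}\,R/{\cal I}$ is the geometric generic fibre of the map $s\mapsto(\lambda\mapsto W^\lambda)$, from an open subset of our torus to ${\rm Hom}(\Lambda,{\mathbb G}_m)$. Both have dimension $v$. Hence this scheme is a finite, possibly empty, set of reduced points $\alpha$. At each of them the logarithmic differential of the map, which is the bilinear form $\sum_l\chi_l(\alpha)\lambda_l\lambda'_l$ on $V$, is non-degenerate.

\medskip\noindent\emph{Step 3: equations of rank one.} Choose $e_\alpha\in R$, divisible by $\prod W_l$, which represent the primitive idempotents of $R/{\cal I}^2$. Every derivation of $R$ takes $e_\alpha$ into $\cal I$, as one sees by applying it to $e_\alpha^2-e_\alpha$. Put
$$
[g]_\alpha=[e_\alpha g],\qquad J_\alpha=[e_\alpha]=[e_\alpha^2].
$$
For $g\in R$ we have $e_\alpha(g-g(\alpha))\in{\cal I}$. Together with (\ref{rel}) and $e_\alpha^2-e_\alpha\in{\cal I}^2$, this gives
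\begin{equation}\label{loc}
[g]_\alpha=g(\alpha)J_\alpha,\qquad[\ell g]_\alpha\in g(\alpha)[\ell]_\alpha+\K J_\alpha .
\end{equation}
The derivative of $e_\alpha^2\Psi$ along $\lambda\in\Lambda$ has integral zero. So $\sum_l\lambda_l[e_\alpha\psi_l]_\alpha=\pa\lambda\xi J_\alpha$. By (\ref{psi}) and (\ref{loc}),
$$
\sum_l\lambda_l\chi_l(\alpha)[s_l]_\alpha\in\LL J_\alpha .
$$
By the non-degeneracy found in Step 2, $[\ell]_\alpha\in\LL J_\alpha$ for every $\ell$. It follows that
$$
\frac{\partial J_\alpha}{\partial\beta}=\sum_l[e_\alpha\psi_l]_\alpha\in\LL J_\alpha,\qquad\frac{\partial J_\alpha}{\partial\xi_i}\in\LL J_\alpha,\qquad J=\sum_\alpha[s_0+\beta]_\alpha\in\sum_\alpha\LL J_\alpha .
$$
We discard those $J_\alpha$ which vanish identically. For the others $d\log J_\alpha$ is a closed form with coefficients in $\LL$.

\medskip\noindent\emph{Step 4: specialisation.} The algebraic functions used above are finite and unramified off one hypersurface. Put $\beta=t$ and $\xi=B^*\omega+t\nu$, with $\nu$ chosen so that this family does not lie in the hypersurface. For $\omega$ in a small generic ball, our algebraic functions become convergent Laurent series in $t^{1/e}$, for some integer $e$. By Puiseux's theorem their coefficients are algebraic functions of $z$.

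Let $\cal A$ be the ring of polynomials in $\omega$ with coefficients algebraic in $z$. Then
$$
d\log J_\alpha=\sum_{k\in\frac1e\Z,\ k\geq k_0}t^k\Bigl(\eta_k+g_k\frac{dt}t\Bigr),
$$
where $g_k\in{\cal A}$, and the $\eta_k$ are forms in $d\omega$ with coefficients in $\cal A$. Since the form is closed, $dg_k=k\eta_k$ and $d\eta_0=0$. So $g_0$ is constant and
$$
J_\alpha=e^{U_\alpha(\omega)}\,t^{g_0}\exp\sum_{k\ne0}\frac{g_k}kt^k,\qquad dU_\alpha=\eta_0 .
$$
The function $U_\alpha$ is an integral of algebraic functions times logarithms, so it is a period.

Consider the functions $t^c\exp P(t^{-1/e})$, where $P$ is a polynomial without constant term and $c$ runs over representatives of $\C/\frac1e\Z$. They solve pairwise non-isomorphic equations of rank one, so they are linearly independent over the convergent Laurent series in $t^{1/e}$. But $J(t,B^*\omega+t\nu)$ is holomorphic at $t=0$. Hence it equals the sum of those terms for which $g_0\in\frac1e\Z$ and $g_k=0$ for all $k<0$. Each of them is $e^{U_\alpha}$ times a Laurent series with coefficients in $\cal A$. Taking the constant terms, we get $\Pi^\hbar\in\sum_\alpha{\cal A}\,e^{U_\alpha}$. This completes the proof of Theorem \ref{A}.\qed

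\section{Properties of additive quantum periods}

In this section we prove Theorem \ref{B}.

\subsection{The kernel}

Put $k_{a,b}(\omega)=i^{-1}\int_{\R+i0}K^\hbar_{a,b}(p;\omega)dp$. This function of one variable is holomorphic for $|\im\omega|<\pi(a+\hbar b)$. Moving the contour to $\im p=\delta$, we see that on smaller strips it is $O(e^{\delta\re\omega})$ for all small $\delta>0$. Let
$$
\theta(\omega)=\frac{e^\omega}{1+e^\omega},\qquad\theta_\hbar(\omega)=\hbar^{-1}\theta(\omega/\hbar).
$$
Summing residues gives $k_{1,0}=-\theta$ and $k_{0,1}=-\theta_\hbar$. Therefore
\begin{equation}\label{conv}
k_{a,b}=-(2\pi i)^{1-a-b}\,\theta^{*a}*\theta_\hbar^{*b},\qquad\F^\hbar_{\bf a,b}(\omega)=\int\mu(x)\prod_{j=1}^mk_{a_j,b_j}(\omega_j-x_j)\,dx .
\end{equation}
Here $*$ is the convolution on $\R$, and all integrals converge absolutely.

The relation $\Delta_{i\pi\hbar}k_{1,1}=-\theta$ continues $k_{1,1}$ to a meromorphic function with poles at
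\begin{equation}\label{poles}
\pm i\pi\bigl((2j+1)+(2j'+1)\hbar\bigr),\qquad j,j'\ge0 .
\end{equation}
Away from the poles, the bound $O(e^{\delta\re\omega})$ holds in every horizontal strip. In particular $\F^\hbar$ is holomorphic in the region $\re\omega_1,\dots,\re\omega_m<0$. If $\hbar$ is irrational, the points (\ref{poles}) are distinct, and each is a simple pole with non-zero residue.

Finally, $\theta(x+iy)-\theta(x-iy)=i\sin y/(\cosh x+\cos y)$ tends to $2\pi i$ times the delta function as $y\uparrow\pi$. Taking boundary values in the sense of distributions, we get
\begin{equation}\label{jump}
(-2\pi i)^m\mu(x)=\sum_{\epsilon\in\{\pm1\}^m}\epsilon_1\cdots\epsilon_m\,\F_{\bf 1,0}(x+i\pi\epsilon)=\sum_{\epsilon\in\{\pm1\}^m}\epsilon_1\cdots\epsilon_m\,\F^\hbar_{\bf 0,1}(x+i\pi\hbar\epsilon).
\end{equation}

\subsection{The density of a period}

By Lemma \ref{cube}, $f$ is holomorphic on the closed unit polydisc. The map $t\mapsto4t/(1-t)^2$ takes the open unit disc conformally onto $\Omega=\C-(-\infty,-1]$. So $f$ is a bounded holomorphic function of $z\in\Omega^m$, continuous up to both sides of the cuts.

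Apply Cauchy's formula to $f/z_1\cdots z_m$ in each variable, and shrink the contours to the cuts. This gives
$$
f=(-1)^m\int\mu(x)\prod_k\frac{z_k}{z_k+e^{x_k}}\,dx=\F_{\bf 1,0},
$$
where $\mu$ is defined by the first equality of (\ref{jump}) with $f$ in place of $\F_{\bf 1,0}$. The boundary values of $t_k$ are semi-algebraic functions of $e^{x_k}$. So by (\ref{cubeq}), $\mu$ is the integral over $[0,1]^n$ of a bounded semi-algebraic function, and is motivic. It is unique by (\ref{jump}).

\subsection{Difference relations and the classical limit}

The operators $\Delta_{i\pi}$ and $\Delta_{i\pi\hbar}$ multiply $e^{-ip\omega}$ by $\sh(\pi p)$ and $\sh(\pi\hbar p)$. This gives the difference relations, as in \cite{G}. The growth of $\F^\hbar$ follows from (\ref{conv}).

A function killed by $\Delta^{(k)}_{i\pi\hbar}$ is a holomorphic function of $w_k\in\C^\times$. If it is $O(|w_k|^{\delta\hbar})$ with $0<\delta\hbar<1$, it vanishes. Applying this to the difference of two solutions, one variable at a time, we get the uniqueness in part 1.

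By (\ref{conv}),
$$
\widetilde\F^\hbar(\omega)=\int_{\R^m}f(\omega-\hbar y)\prod_k\theta'(y_k)\,dy .
$$
All derivatives of $f$ on $\R^m$ are $O(e^{\delta|\omega|})$ for every $\delta>0$, while $\theta'$ decays exponentially. So we can use Taylor's formula under the integral. Since $\int e^{uy}\theta'(y)dy=\pi u/\sin\pi u$, we get part 2.

\subsection{Rational and irrational $\hbar$}

Formula (\ref{conv}) presents $\F^\hbar_{\bf a,b}$ as an absolutely convergent integral of $\mu$ against a rational function of exponentials $e^{y}$ and $e^{y/\hbar}$. Here each $y$ is an integral linear form in $\omega$ and the variables of integration. If $\hbar$ is rational, then $e^{y/\hbar}$ is a semi-algebraic function of $e^y$. For a motivic $\mu$ the whole integrand is then semi-algebraic in the exponential coordinates. This proves part 3.

Now let $\hbar$ be irrational. If $\F^\hbar$ satisfied an equation as in part 4, so would its derivatives. So it is enough to treat $\widetilde\F^\hbar$. This function is non-zero, as its Fourier transform shows. Fix generic real $\omega_2,\dots,\omega_m$. Then
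$$
\widetilde\F^\hbar=\partial_1\int\mu_1(x)k_{1,1}(\omega_1-x)\,dx
$$
for a non-zero density $\mu_1$ on $\R$. Let $a$ be the least point of its support. The function is holomorphic for $\re\omega_1<a$.

Let $\zeta$ be one of the poles (\ref{poles}). Near $\omega_1=a+\zeta$, the integral differs by a holomorphic function from a non-zero multiple of
$$
\int_a^{a+\delta}\frac{\mu_1(x)\,dx}{\omega_1-\zeta-x},
$$
where $\delta$ is small. If this Cauchy integral extended holomorphically to $a+\zeta$, its jump $\mu_1$ would vanish near $a$, contrary to the choice of $a$. So every $a+\zeta$ is a singular point of $\widetilde\F^\hbar$. The number of these points in the disc of radius $T$ grows like $T^2$.

A solution of a linear differential equation with entire coefficients can be singular only at zeros of the leading coefficient. By Jensen's formula, a non-zero exponential polynomial has $O(T)$ zeros in that disc. This proves part 4, and Theorem \ref{B}.\qed

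\section{Dual difference equations and mixed Tate motives}

In this section we prove Theorem \ref{C}.

\medskip\noindent c) $\Rightarrow$ b) $\Rightarrow$ a). By (\ref{conv}),
$$
f=(-1)^m\int\mu(x)\prod_k\frac{z_k\,dx_k}{z_k+e^{x_k}},\qquad\F^\hbar_{\bf 0,1}=(-1)^m\int\mu(\hbar x)\prod_k\frac{w_k\,dx_k}{w_k+e^{x_k}}.
$$
If $\mu(x)$ satisfies c), so does $\mu(\hbar x)$. Put $y_k=e^{x_k}$, and write each factor $x_k$ in the polynomials as $\int_1^{y_k}du/u$. Both functions become combinations of integrals of rational forms on tori. The poles of the forms and the boundaries of the domains lie on translated subtori.

Such an arrangement becomes a normal crossing divisor after a toric compactification and blow-ups along its intersections \cite{DG}, and all strata of this divisor have Tate motives. This proves b) and the last assertion of the theorem. Condition a) follows from $\prod_k(\tau_k-1)\F^\hbar=\F^\hbar_{\bf 0,1}(\omega+i\pi{\bf 1})$.

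\medskip
The implication a) $\Rightarrow$ c) takes three lemmas. For non-zero polynomials $D$ and $D^\vee$ write
$$
Z=\{x\in\R^m:D(e^x)=0\},\qquad Z^\vee=\{x\in\R^m:D^\vee(e^{x/\hbar})=0\}.
$$

\begin{lemma}\label{two}
Assume a). For suitable $D$ and $D^\vee$, the density $\mu$ is locally a period in $e^x$ outside $Z$, and locally a period in $e^{x/\hbar}$ outside $Z^\vee$.
\end{lemma}

\begin{proof}
By (P), away from a hypersurface the boundary values of $f$ in (\ref{jump}) are analytic, and are branches of $f$ at $z=-e^x$. This gives the first claim.

Let $L$ be the operator in a), and let $\Delta=\prod_k\Delta^{(k)}_{i\pi}$. The $w_k$ and the shifts $\tau_k^{\pm1/2}$ generate a Noetherian domain. So $L_1L=L_2\Delta$ for some non-zero $L_1,L_2$ in it. Write $\F^\hbar_{\bf 0,1}=G(w)$, where $G$ is holomorphic on $\Omega^m$. Then $L_2G=L_1(L\F^\hbar)$ is a period in $w$. In other words, a non-trivial sum
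$$
H(w)=\sum_{j\in\Z^m}a_j(w)\,G\bigl((q^\vee)^{j_1}w_1,\dots,(q^\vee)^{j_m}w_m\bigr)
$$
with polynomial coefficients is a period. After a shift we may assume that $a_0\ne0$.

The function $H$ is holomorphic on a product of planes with finitely many radial cuts. Take the alternating sum of its $2^m$ boundary values at $w_k=-e^{x_k/\hbar}\pm i0$. Since $q^\vee$ is not a root of unity, a term with $j_k\neq0$ is holomorphic in $w_k$ across the negative axis, and contributes nothing. By (\ref{jump}) the sum equals $(-2\pi i)^ma_0(-e^{x/\hbar})\mu(x)$. Away from a hypersurface it is also a sum of branches of the period $H$.
\end{proof}

\begin{lemma}\label{poly}
A germ which is a period both in $e^x$ and in $e^{x/\hbar}$ is a polynomial.
\end{lemma}

\begin{proof}
Fix generic $x_2,\dots,x_m$. By (P), the germ continues in $x_1$ to a half-plane $\re x_1\ll0$, along a path avoiding both discrete sets of singularities. There the translations by $2\pi i$ and by $2\pi i\hbar$ are the local monodromies at $e^{x_1}=0$ and at $e^{x_1/\hbar}=0$. They commute. So the translates of our function by $2\pi i(\Z+\hbar\Z)$ span a finite-dimensional space, on which both are quasi-unipotent.

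This space is closed, and $\Z+\hbar\Z$ is dense in $\R$. So the space is stable under all imaginary translations, and hence under $d/dx_1$. If $\lambda$ is an eigenvalue of $d/dx_1$, then both $\lambda$ and $\hbar\lambda$ are rational, so $\lambda=0$. Thus the function is a polynomial in $x_1$. Its degree is less than the dimension of the space of branches of the period in $e^x$, a bound which does not depend on $x_2,\dots,x_m$. The same holds in each variable.
\end{proof}

\begin{lemma}\label{wall}
Up to a set of codimension at least two, $Z\cap Z^\vee$ lies in finitely many hyperplanes with rational normals.
\end{lemma}

\begin{proof}
For $m=1$ the set $Z$ is finite. Let $m\ge2$. We use Ax's theorem \cite{Ax}: if holomorphic functions $y_1,\dots,y_n$ on a connected manifold are linearly independent over $\Q$ modulo constants, then
$$
{\rm tr.deg}_\C\,\C(y_1,\dots,y_n,e^{y_1},\dots,e^{y_n})\ge n+{\rm rank}(dy_1,\dots,dy_n).
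$$
Take a germ of a smooth analytic hypersurface in $Z\cap Z^\vee$, and complexify it. On it the fields $\C(x)$, $\C(e^x)$ and $\C(e^{x/\hbar})$ have transcendence degrees at most $m$, $m-1$ and $m-1$. The sum is less than $2m+(m-1)$. So the $2m$ functions $x_k,x_k/\hbar$ are linearly dependent over $\Q$ modulo constants. As $\hbar$ is irrational, this relation is the equation of a hyperplane containing the germ.

The function $D(e^x)$ vanishes on the whole hyperplane. By the linear independence of characters, two monomials $e^{\pa kx}$ and $e^{\pa{k'}x}$ of $D(e^x)$ are proportional on it. So its normal is $k-k'$, which leaves finitely many directions. In each direction there are finitely many hyperplanes, since $D(e^x)$ has finitely many zeros on a generic real line.
\end{proof}

By Lemmas \ref{two} and \ref{poly}, $\mu$ is analytic outside $Z\cap Z^\vee$, and is locally a polynomial on a dense open set. So it is a polynomial on each component of $\R^m-(Z\cap Z^\vee)$. A set of codimension two does not disconnect a chamber of the arrangement in Lemma \ref{wall}. This gives c), and Theorem \ref{C} is proved.\qed

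\section{Concluding remarks}

Like quantum polylogarithms, both deformations depend on the coordinates $z_k$. Once these are fixed, the additive one is determined by the function $f$. The modular one depends also on the presentation (\ref{cubeq}). Its system of difference equations may have larger rank than the Picard--Fuchs system, as happens in \cite{GW2}.

The case $m=0$ of Theorem \ref{A} concerns numbers. Every period of Kontsevich and Zagier is the limit at $\hbar=0$ of a linear combination of integrals (\ref{qp}), which is holomorphic on $\C-(-\infty,0]$ and symmetric under $\hbar\leftrightarrow1/\hbar$ up to a power of $\hbar$.

We have not produced a single deformation which satisfies both systems of difference equations and is a period, without exponentials, at every rational $\hbar$. Theorem \ref{C} shows that outside the mixed Tate case the additive deformation cannot do this. We do not know whether some other deformation can.

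\end{document}
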